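# One counting lemma for convexly orderable groups and valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flenner and Guingona characterized the VC-minimal ordered groups and abelian groups, and proved that quasi-VC-minimal valued fields have divisible value group. We derive all three results from one elementary lemma about convex sets, without using any structure theorem for dp-minimal groups. Their explicit list of VC-minimal abelian groups omits a family, and we prove the corrected list.

## 1. Introduction

### Definitions

"Definable" allows parameters. A subset of a linear order *has at most $k$ pieces* if it is a union of at most $k$ convex sets. A structure $M$ is *convexly orderable* if it has a linear order $\lhd$, not necessarily definable, such that for each formula $\varphi(x;\bar y)$ the sets $\varphi(M;\bar b)$ have a bounded number of pieces.

A family of sets is *directed* if any two members are nested or disjoint. A theory is *VC-minimal* if there is a set $\Psi$ of formulas $\psi(x;\bar y)$ whose instances, in every model, form a directed family that generates the Boolean algebra of definable subsets. It is *quasi-VC-minimal* if the $\emptyset$-definable sets are allowed as additional generators.

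Let $A$ be an abelian group and write $A[m]=\{x:mx=0\}$. A *pp subgroup* of $A$ is one defined by a positive primitive formula without parameters. For subgroups $H,K$, write

- $H\precsim K$ if $[H:H\cap K]$ is finite;
- $H\sim K$ if $H\precsim K\precsim H$;
- $H\prec K$ if $H\precsim K$ and $K\not\precsim H$.

The group $A$ is *upwardly coherent* if for each pp subgroup $H$, some pp subgroup $H'\sim H$ is contained in every pp subgroup $K\succ H$.

We write $\mathbb Z(p^e)$ for the cyclic group of order $p^e$, $\mathbb Z(p^\infty)$ for the Prüfer group, $\mathbb Z_{(p)}$ for the localization of $\mathbb Z$ at $p$, and $B^{(\kappa)}$ for the direct sum of $\kappa$ copies of $B$.

### The theorems

**Theorem A.** For an infinite ordered group $G$, the following are equivalent:

1. $G$ is abelian and divisible.
2. $\mathrm{Th}(G)$ is o-minimal.
3. $\mathrm{Th}(G)$ is VC-minimal.
4. $G$ is convexly orderable.

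**Theorem B.** For an abelian group $A$ and $T=\mathrm{Th}(A;+)$, the following are equivalent:

- **(a)** $T$ is VC-minimal.
- **(b)** $A$ is convexly orderable.
- **(c)** $T$ is dp-minimal and $A$ is upwardly coherent.
- **(d)** For each pp subgroup $H$ there is an integer $k$ such that, for every pp subgroup $K$,
$$[K:H\cap K]=\infty\quad\Longrightarrow\quad[H:H\cap K]\le k.$$
- **(e)** $A$ is elementarily equivalent to a group of one of the following types. Here $F$ is a finite abelian group, and $D$ is a divisible abelian group such that $D[p]$ is infinite for at most one prime $p$.
  - **(I)** $D\oplus\mathbb Z_{(q)}^{(\gamma)}\oplus F$, with $q$ prime and $\gamma$ any cardinal.
  - **(II)** $D\oplus\bigoplus_p\big(B_p\oplus\mathbb Z_{(p)}^{(\gamma_p)}\big)$, with each $B_p$ a finite $p$-group and each $\gamma_p$ finite.
  - **(III)** $\mathbb Z(p^e)^{(\alpha)}\oplus\mathbb Z(p^{e+1})^{(\beta)}\oplus F$, with $p$ prime, $e\ge1$, and $\alpha$ or $\beta$ infinite.

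**Theorem C.** If a valued field has quasi-VC-minimal theory or is convexly orderable, then its value group is divisible.

Apart from condition (d) and the correction below, these results are due to Flenner and Guingona [FG, Theorems 3.1, 4.6, 5.11, 5.14 and Corollary 4.5]. We refer to the arXiv version throughout.

### A correction

Theorem 5.14 of [FG] requires in type (I) that $D[p]$ be finite for all $p\ne q$. With this restriction the statement is false. Consider
$$A=\mathbb Z(2^\infty)^{(\omega)}\oplus\mathbb Z_{(3)}^{(\omega)}.$$
Its pp subgroups form the chain
$$0\subset A[2]\subset A[4]\subset\cdots\subset 9A\subset 3A\subset A,$$
so their cosets witness VC-minimality (see facts (F1) and (F2) below). The group has unbounded exponent, and both $A/3A$ and $A[2]$ are infinite. These are properties of its theory. But a group on the restricted list with unbounded exponent and infinite $A/3A$ has type (I) with $q=3$, so its $2$-torsion subgroup $A[2]$ is finite.

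This group is also missing from the list of dp-minimal groups quoted in [FG, Proposition 5.3]. Its dp-minimality already follows from the formula of Halevi and Palacín [HP, Theorem 1.1].

### Previous proofs and what is new

The proofs we know of are those of [FG] and their adaptation by Guingona [G]. He weakens convex orderability to *dp-smallness*, a generalization that we do not treat. His proofs retain Simon's theorem and the main construction of [FG], both described below.

Our counting lemma is a quantitative form of the arguments in [FG, Lemmas 3.2 and 5.7] and [G, Proposition 1.5]. Those arguments exclude certain infinite configurations, which must then be constructed in each application. We keep the numerical bound instead, and use the fact that it depends on only one of the two families of sets involved. This gives the following simplifications.

- **Ordered groups.** The earlier proofs import Simon's theorem that dp-minimal ordered groups are abelian [S, Proposition 3.3], and then prove divisibility separately. Here one application of the lemma gives both conclusions.
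- **The abelian criterion.** The earlier proofs import the dp-minimality criterion of [ADHMS]. They then construct an infinite descending sequence of subgroups, maintaining three conditions at each step, and show that it cannot exist. Here one application of the lemma to cosets gives the new condition (d). Upward coherence follows by maximizing an index.
- **The abelian list.** The proof in [FG] starts from the classification of dp-minimal abelian groups in [ADHMS] and uses two transfer lemmas for direct sums. We need none of these. The list comes from substituting three pairs of subgroups into (d).
- **Valued fields.** We reuse the ordered-group argument inside a ball. This replaces the two recursive constructions in [FG, §4.2] and the interpretation lemma in [FG, §4.1].

Besides compactness and the classical o-minimality of divisible ordered abelian groups, we use only three standard facts about arbitrary abelian groups. They also underlie [FG]; see [H, Appendix A.1–A.2] or [HP, §2].

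- **(F1)** (Baur–Monk) Every definable subset of an abelian group is a Boolean combination of cosets of pp subgroups.
- **(F2)** (Prüfer) Every pp subgroup of $A$ is a finite intersection of subgroups of the forms $A[m]$ and $\{x:p^ax\in p^{a+b}A\}=A[p^a]+p^bA$.
- **(F3)** (Szmielew) Every abelian group is elementarily equivalent to some $D\oplus\bigoplus_p\big(B_p\oplus\mathbb Z_{(p)}^{(\gamma_p)}\big)$, where $D$ is divisible and each $B_p$ is a direct sum of cyclic $p$-groups.

## 2. Convex sets

**Lemma 1 (counting lemma).** In a linear order, let $X_0,X_1,\dots$ be infinitely many pairwise disjoint sets, each with at most $k$ pieces. Let $Y_1,\dots,Y_m$ be pairwise disjoint sets, each with finitely many pieces. If every $X_i$ meets every $Y_j$, then $m\le k$.

*Proof.* Consider the finitely many cuts at the two ends of the pieces of the $Y_j$. Say that a set *crosses* a cut if it has points on both sides. Two disjoint convex sets cannot cross the same cut. Hence for some $i$, no piece of $X_i$ crosses any of these cuts. Each piece of this $X_i$ meets at most one $Y_j$, so $m\le k$. ∎

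The next observation is essentially [GL, Theorem 2.4] and [FG, Corollary 2.6]. We include its proof for completeness.

**Lemma 2.** If $\mathrm{Th}(M)$ is quasi-VC-minimal, then $M$ has a linear order $\lhd$ with the following property.

> $(*)$ For each $\varphi(x;\bar y)$ there are an integer $k$ and a finite partition of $M$ such that, for every part $P$ and every $\bar b$, the set $\varphi(M;\bar b)\cap P$ has at most $k$ pieces in $(P,\lhd)$.

If $\mathrm{Th}(M)$ is VC-minimal, the partitions can be taken trivial, so $M$ is convexly orderable.

*Proof.* Any directed family can be made convex by a linear order. For a finite family, choose a maximal member $B$. Every other member lies in $B$ or in its complement. Order these two sets by induction and put one before the other. The general case follows by compactness.

Order $M$ so that all instances of $\Psi$ are convex. Given $\varphi$, compactness yields an integer $m$ and a finite family $\Theta$ of $\emptyset$-definable sets such that each instance of $\varphi$ is a Boolean combination of members of $\Theta$ and at most $m$ instances of $\Psi$. In the VC-minimal case $\Theta$ can be taken empty. Use the partition generated by $\Theta$ and $k=2m+1$. ∎

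## 3. Ordered groups: proof of Theorem A

The implication (1)⇒(2) is classical. For (2)⇒(3), take $\Psi=\{x\le y,\ x=y\}$. Lemma 2 gives (3)⇒(4).

Assume (4). Choose $k\ge1$ such that every interval $[a,b)$ of the group order has at most $k$ pieces with respect to $\lhd$.

**Claim.** If $H$ is a definable subgroup, $b\in H$ and $1<a\le b$, then $a^{k!}\in H$.

Put $h=b^{k+1}$. The intervals $[h^i,h^{i+1})$, for $i\ge0$, are pairwise disjoint. Each meets each of the cosets $Ha^j$, for $0\le j\le k$, at the point $h^ia^j$. By Lemma 1, two of these $k+1$ cosets coincide. Thus $a^j\in H$ for some $1\le j\le k$, which proves the claim.

Roots are unique in an ordered group, since $x\mapsto x^n$ is strictly increasing for $n\ge 1$.

*Commutativity.* Given $1<a\le b$, apply the claim to the centralizer of $b$. We get $(b^{-1}ab)^{k!}=a^{k!}$, so $ab=ba$. Positive elements therefore commute, and $G$ is abelian. (This use of centralizers follows [PS] and [S].)

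*Divisibility.* Given $a>1$ and $n\ge1$, apply the claim to the subgroup of $(n\cdot k!)$-th powers, with $b=a^{n\cdot k!}$. We get $a^{k!}=c^{n\cdot k!}$ for some $c$, so $a=c^n$. ∎

## 4. Abelian groups: equivalence of (a)–(d)

Lemma 2 gives (a)⇒(b). We prove (b)⇒(d)⇒(c′)⇒(a), and then deal with (c). The auxiliary condition is:

> **(c′)** Any two pp subgroups are $\precsim$-comparable, and $A$ is upwardly coherent.

**(b)⇒(d).** Let $k$ bound the number of pieces of the cosets of $H$, and suppose $[K:H\cap K]=\infty$. There are infinitely many cosets $a+H$ with $a\in K$. Each meets each coset $b+K$ with $b\in H$, at the point $a+b$. By Lemma 1 there are at most $k$ cosets of the second kind. That is, $[H:H\cap K]\le k$.

**(d)⇒(c′).** Comparability is immediate from (d). Fix $H$. If there is no pp subgroup $K\succ H$, take $H'=H$. Otherwise, (d) lets us choose such a $K$ with $[H:H\cap K]$ maximal. Put $H'=H\cap K$, so that $H'\sim H$.

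Let $K'\succ H$ be pp. By comparability, $K\cap K'$ has finite index in $K$ or in $K'$, so $K\cap K'\succ H$. Maximality now gives $H\cap K\cap K'=H'$. Hence $H'\subseteq K'$.

**(c′)⇒(a).** This step is a variant of [FG, Lemmas 5.4 and 5.10]. Enumerate the pp subgroups as $H_0,H_1,\dots$, and put
$$C_i=\bigcap\{H_j:\ H_j\succ H_i,\ \text{ or }\ (H_j\sim H_i\text{ and }j\le i)\}.$$
By comparability, the sets of indices $j$ in these intersections are nested. So the $C_i$ form a chain under inclusion.

By upward coherence, $C_i$ contains a finite intersection of subgroups that are $\sim H_i$. Hence $C_i$ has finite index in $H_i$. In particular, $C_i$ equals a finite subintersection, so it is pp.

The cosets of a chain of subgroups form a directed family. Each coset of $H_i$ is a finite union of cosets of $C_i$, so by (F1) this family generates all definable subsets. The same holds in every model of $T$, because inclusions and finite indices between pp subgroups are first-order. Thus the formulas $x-y\in C_i$ witness VC-minimality.

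**Condition (c).** It remains to check two standard facts: (b) implies dp-minimality [GL], and dp-minimality implies comparability [ADHMS]. These give (b)⇒(c)⇒(c′).

By definition and compactness, $T$ fails to be dp-minimal exactly when there are formulas $\varphi(x;\bar y)$ and $\psi(x;\bar z)$ with the following property. For every $n$, there are instances $U_1,\dots,U_n$ of $\varphi$, instances $V_1,\dots,V_n$ of $\psi$, and points $c_{ij}\in A$ such that
$$c_{ij}\in U_s\iff s=i,\qquad c_{ij}\in V_t\iff t=j.$$

Under (b), these $2n$ sets have at most $k$ pieces each, with $k$ independent of $n$. They determine at most $4kn$ cuts, which must separate the $n^2$ points. This is impossible for large $n$, so $T$ is dp-minimal.

If pp subgroups $H,K$ are incomparable, choose $a_1,a_2,\ldots\in K$ distinct modulo $H$, and $b_1,b_2,\ldots\in H$ distinct modulo $K$. Then $U_i=a_i+H$, $V_j=b_j+K$ and $c_{ij}=a_i+b_j$ show that $T$ is not dp-minimal. ∎

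## 5. Abelian groups: equivalence of (d) and (e)

Condition (d) concerns only indices between pp subgroups, so it is preserved by elementary equivalence.

### (d)⇒(e)

Take $A$ in the form (F3). We apply (d) to three pairs $H,K$.

**(i)** Take $H=A[p]$ and $K=A[q]$, for distinct primes $p,q$. Since $H\cap K=0$, one of them is finite. So *$A[p]$ is infinite for at most one prime $p$*, and $D$ is as required.

**(ii)** Take $H=A[p]$ and $K=p^nA$. Then $K/(H\cap K)\cong p^{n+1}A$. The $\mathbb F_p$-dimension of $H/(H\cap K)$ is the number of cyclic summands of $B_p$ of order at most $p^n$. So *whenever $p^{n+1}A$ is infinite, this number is at most a finite bound independent of $n$*.

**(iii)** Suppose $\gamma_q$ is infinite. Take $H=qA$ and $K=nA$, with $n$ prime to $q$. Since $H+K=A$, the group $K/(H\cap K)\cong A/qA$ is infinite, and $H/(H\cap K)\cong A/nA$. So *$|A/nA|$ is bounded over all $n$ prime to $q$*.

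Suppose $A$ has unbounded exponent. Then every $p^{n+1}A$ is infinite, so every $B_p$ is finite by (ii). If all $\gamma_p$ are finite, $A$ has type (II). Otherwise, let $\gamma_q$ be infinite. If $\gamma_p>0$, then $|A/p^jA|\ge p^j$ for all $j$. If $B_p\neq0$, then $|A/pA|\ge p$. So (iii) forces $\gamma_p=0$ for all $p\ne q$, and $B_p=0$ for all large $p$. Thus $A$ has type (I).

Suppose $A$ has bounded exponent. It is then a direct sum of cyclic groups of finitely many prime-power orders. If $A$ is finite, it has type (II). Otherwise, let $p^e$ be the least order that occurs infinitely often. By (i), every order that occurs infinitely often is a power of $p$. By (ii), $p^{e+1}A$ is finite, so every such order is $p^e$ or $p^{e+1}$. Thus $A$ has type (III).

### (e)⇒(d)

Given a chain $\mathcal C$ of subgroups of $A$, not necessarily definable, call a subgroup *good* if it contains a member of $\mathcal C$ with finite index.

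If all pp subgroups are good, then (d) holds. Indeed, let $C,C'\in\mathcal C$ have finite index in $H,K$ respectively. If $[K:H\cap K]=\infty$, then $C'\not\subseteq C$. Hence $C\subseteq C'\subseteq K$, and $[H:H\cap K]\le[H:C]$, a bound independent of $K$.

Good subgroups are closed under sums and intersections. For if $C\subseteq C'$ have finite index in $H,K$ respectively, then $C$ has finite index in $H\cap K$, and $C'$ has finite index in $H+K$. By (F2), it therefore suffices to find a chain for which $A[n]$ and $nA$ are good for every $n\ge1$.

*Types (I) and (II).* Choose a prime $r$ such that $D[p]$ is finite for all $p\ne r$. Use the chain
$$0\subseteq D[r]\subseteq D[r^2]\subseteq\cdots\subseteq E_2\subseteq E_1\subseteq E_0,$$
where $E_j=D\oplus q^j\mathbb Z_{(q)}^{(\gamma)}$ in type (I), and $E_j=j!\,A$ in type (II).

In both types, $A[n]$ is the direct sum of some $D[r^j]$ and a finite group. In type (I), $nA=E_j\oplus nF$ for some $j$. In type (II), $nA\supseteq E_n$ and $A/E_n$ is finite. So all these subgroups are good.

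*Type (III).* Write $A=E\oplus F$, where $E=\mathbb Z(p^e)^{(\alpha)}\oplus\mathbb Z(p^{e+1})^{(\beta)}$. Use the chain
$$0\subseteq p^eE\subseteq E[p]\subseteq p^{e-1}E\subseteq\cdots\subseteq pE\subseteq E[p^e]\subseteq E.$$
It includes every $E[n]$ and every $nE$, and these have finite index in $A[n]$ and $nA$ respectively.

This completes the proof of Theorem B. ∎

## 6. Valued fields: proof of Theorem C

Let $(K,v)$ be the valued field and $\Gamma$ its value group. Under either hypothesis, $K$ has a linear order satisfying $(*)$. Fix $\gamma\in\Gamma$ with $\gamma>0$, and fix $n\ge1$. We show that $\gamma\in n\Gamma$.

Apply $(*)$ to the uniformly definable family of annuli
$$\{x:\alpha\le v(x-c)<\beta\},$$
obtaining a bound $k\ge1$ and a finite partition. Put $N=n\cdot k!$. Apply $(*)$ again to the uniformly definable family
$$\{x:v(x-c)\in\alpha+N\Gamma\},$$
and take the common refinement of the two partitions. Refining a partition preserves the bounds in $(*)$.

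Some part $P$ meets every subball of some ball $\{x:v(x-c)\ge\delta\}$, where $\delta\in\Gamma$. To see this, start with any ball. If the first part misses a subball, pass to that subball and try the next part. The finitely many parts cover $K$, so they cannot all be discarded.

Every sphere $\{x:v(x-c)=\alpha\}$ with $\delta\le\alpha\in\Gamma$ contains a subball. So the function $w(x)=v(x-c)-\delta$ takes every nonnegative value of $\Gamma$ on $P$. Put $h=(k+1)N\gamma$, and for $i\ge0$ and $0\le j\le k$ define
$$X_i=\{x\in P: ih\le w(x)<(i+1)h\},\qquad Y_j=\{x\in P:w(x)\in j\gamma+N\Gamma\}.$$
In $(P,\lhd)$, the $X_i$ are pairwise disjoint and have at most $k$ pieces, and each $Y_j$ has finitely many pieces. Every $X_i$ meets every $Y_j$, at any point of $P$ with $w(x)=ih+j\gamma$.

By Lemma 1, the $k+1$ sets $Y_j$ are not pairwise disjoint. Hence $j\gamma\in N\Gamma$ for some $1\le j\le k$, and so $k!\,\gamma\in k!\,n\Gamma$. Since $\Gamma$ is torsion-free, $\gamma\in n\Gamma$. ∎
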